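\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Cox reduction as a mixed model: an equivalence theorem for correlated designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cox reduction prepares for a confidence set of models by regressing the outcome on many small, randomly arranged blocks of variables. Existing theory covers designs in which almost all variables are nearly uncorrelated with the outcome. There the first round imitates marginal screening. We determine what the procedure computes when correlation is pervasive. With covariates and outcome fixed, the Wald statistics of a single random block are, with high probability, close to those of a deterministic linear mixed model. Its variance components are the ones that give every variable the same ridge leverage. The result is non-asymptotic and assumes no generative model. Its main condition concerns only the correlations that remain after the mixed-model adjustment. A converse shows that this condition must hold if the residual variances, and hence the standard errors, are sufficiently reproducible under rerandomisation. We deduce a formula for the probability that a given variable survives the first round, and show that random blocks adjust for a growing number of latent factors.
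\end{abstract}

\section{Introduction}\label{secIntro}

When a regression involves far more variables than individuals, many sparse models may be compatible with the data. Cox and Battey \cite{cb17} proposed to report all of them as a confidence set of models. To make this feasible, the $p$ variables are first reduced to a small comprehensive model, whose submodels are then tested. A variable lost in the reduction is absent from every reported model, so the coverage of the confidence set rests on this step.

The reduction they proposed, now called Cox reduction, has the following form in the version studied by Lewis and Battey \cite{lb}.
\begin{itemize}
\item The indices are placed at random in a $k\times k\times k$ cube, and the outcome is regressed on each line of $k$ variables parallel to an axis.
\item A variable survives if its absolute Wald statistic ranks first or second in at least two of its three regressions.
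\item The survivors are placed at random in a square. Those significant in their row or column form the comprehensive model.
\end{itemize}

The motivation is that a real effect should persist when other variables are added, while an effect borrowed through correlation should be explained away. The available theory \cite{bc18,lb} does not reach the first-round situations in which this matters. In \cite{lb} the variables are split into a set related to the outcome and a remainder that is asymptotically uncorrelated both with that set and with the outcome. Companions from the remainder then explain nothing away. A single common factor in the covariates and the outcome already violates this assumption. Later work \cite{brt} concerns the assessment of models after a successful reduction.

The purpose of this paper is to identify what adjustment for random companions does. Let $x_1,\dots,x_p\in\mathbb{R}^n$ be the columns of the design, and let $Q_C$ be the residual projection for a random set $C$ of $m$ columns. We show that $Q_C$ acts on the other columns, and on the outcome, like the deterministic matrix $R$ that solves
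\begin{equation}\label{eqTyler}
R^{-1}=I+\frac{m}{p}\sum_{b=1}^p\frac{x_bx_b^T}{x_b^TRx_b}.
\end{equation}
Thus a block regression is a randomised evaluation of generalised least squares in a linear mixed model. Theorem \ref{thmMain} proves this when the correlations in the inner product defined by $R$ are small, apart from a sparse set of pairs. The ordinary correlations may all be large. Theorem \ref{thmConverse} gives a converse, and Proposition \ref{propFirst} turns the approximation into upper and lower bounds on the survival probability of each variable.

Links between random subsets and ridge regression are known in other settings. LeJeune et al.\ \cite{ljb} found one for the prediction risk of least squares ensembles with isotropic Gaussian covariates. Ridge approximations are available for sub-Gaussian sketches \cite{dllm} and asymptotically free sketches \cite{lpjbt}, and they are exact in expectation under determinantal sampling \cite{mdk}. Kunisky \cite{kunisky} obtained limiting spectra for random subsets of certain deterministic frames. Recent local laws for sample covariance matrices \cite{fmpw,mm} assume concentration of quadratic forms in the sampled vectors.

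The closest result for subsets of a general fixed matrix is that of Niu et al.\ \cite{niu}. They approximate the mean of a subsampled inverse using one self-consistent weight per index, as in \eqref{eqTyler}. They need the number of draws to exceed the effective dimension by a logarithmic factor. For least squares the two are equal, since $\operatorname{tr}(I-R)=m$. Moreover, a ranking within a block depends on one realisation and is not determined by a mean.

Equation \eqref{eqTyler} itself is a regularised form of Tyler's equation \cite{tyler,pcq}. Screening by ridge or mixed-model statistics is also established \cite{kang,wl,wndr}. The contribution here is the proof that Cox reduction carries out such a screen.

As in the analysis of Cox reduction in \cite{lb}, the covariates and the outcome are fixed. All probabilities refer to the random arrangement. Proofs are in the appendix.

\section{A simple explicit example}\label{secExample}

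Suppose that the columns have unit length and all pairwise inner products equal $1/2$. Following an example of Fan and Lv \cite{fl}, let
\[
Y=X\theta=x_1+x_2+x_3-\tfrac32x_4 .
\]
Then $x_4^TY=0$, while $x_l^TY=3/4$ for every $l>4$. Marginal screening ranks variable 4 last, and no variable is nearly uncorrelated with the signal variables.

For any set $C$ of $m$ companions and any $j,l\notin C$, direct calculation gives
\begin{equation}\label{eqEqui}
x_j^TQ_Cx_l=\frac12\Bigl(1_{\{j=l\}}+\frac1{m+1}\Bigr).
\end{equation}
If $C$ consists of noise variables, then $x_j^TQ_CY=\theta_j/2+3/\{4(m+1)\}$. The borrowed effects fade as $m$ grows, and variable 4 becomes visible.

Now put $R=\{I+(2m/p)XX^T\}^{-1}$. As the number of equicorrelated columns grows, $x_j^TRx_l$ converges to the right side of \eqref{eqEqui}. Complete adjustment for $m$ variables has the same effect as a slight adjustment for all of them. The main theorem extends this observation to designs with no symmetry.

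\section{Notation}\label{secNotation}

Write $[p]=\{1,\dots,p\}$ and $x_0=Y$. The vectors $x_0,\dots,x_p$ are non-zero. For $K\subseteq[p]$, the matrix $X_K$ has columns $x_j$, $j\in K$, and $Q_K$ is the projection onto the orthogonal complement of their span. With error variance $\sigma^2$, the Wald statistic of $j\in K$ is
\[
T_{j:K}=\frac{x_j^TQ_{K\setminus\{j\}}Y}{\sigma\,(x_j^TQ_{K\setminus\{j\}}x_j)^{1/2}}.
\]
Estimating $\sigma$ does not change the ranking within a block. The symbol $\|\cdot\|$ denotes the Euclidean or spectral norm, $\preceq$ is the positive semidefinite order, and $e_j$ is a standard basis vector. Both $a\lesssim b$ and $a=O(b)$ refer to absolute constants.

\section{Regression on random companions}\label{secMain}

\subsection{Framework}

Companions are drawn from a pool $\cB\subseteq[p]$. Its complement $\cA=[p]\setminus\cB$ may be empty, or may hold a few variables that need separate treatment. Fix an integer $1\le m\le|\cB|/2$ and put $\pi=m/|\cB|$. For positive weights $(w_b)_{b\in\cB}$ and $j,l\in\{0,\dots,p\}$, define
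\[
\Omega=\sum_{b\in\cB}w_bx_bx_b^T,\qquad R=(I+\Omega)^{-1},\qquad r_j=x_j^TRx_j,\qquad \rho_{jl}=\frac{x_j^TRx_l}{(r_jr_l)^{1/2}} .
\]
We call $\rho_{jl}$ an \emph{adjusted correlation}. The ridge leverage of variable $b$ is $w_br_b$. The weights are \emph{balanced} if all these leverages equal $\pi$. For $\cB=[p]$ this is equation \eqref{eqTyler}.

\begin{proposition}\label{propExist}
If every $m+1$ columns of $X_\cB$ are linearly independent, balanced weights exist and are unique. They are the limit of the iteration $w_b\leftarrow\pi/r_b$ started at zero.
\end{proposition}

The matrix $\sigma^2R^{-1}$ is the covariance of the outcome in a mixed model where each $b\in\cB$ has an independent random coefficient of variance $\sigma^2w_b$. With fixed effects for a set $J$, the Wald statistic of $j\in J$ in that model is
\[
Z_{j:J}=\frac{e_j^T(X_J^TRX_J)^{-1}X_J^TRY}{\sigma\{e_j^T(X_J^TRX_J)^{-1}e_j\}^{1/2}} .
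\]
The model only describes the statistic. We do not assume that it generated the data.

\subsection{Assumptions}

Some adjusted correlations will be large, for instance between a signal variable and the outcome, or between two probes for one gene. Such pairs are recorded as the edges of a graph on $\{0,\dots,p\}$. Let each vertex have at most $D$ neighbours in $\cB$. Let $\cB_j$ consist of the members of $\cB$ that are neither equal nor adjacent to $j$.

\begin{condition}\label{cond}
For some $\eps>0$:
\begin{enumerate}
\item[(a)] $|w_br_b/\pi-1|\le\eps$ for every $b\in\cB$;
\item[(b)] $\max_{b\in\cB_j}\rho_{jb}^2\le\eps$ and $\pi\sum_{b\in\cB_j}\rho_{jb}^4\le\eps^2$ for every $j\in\{0,\dots,p\}$;
\item[(c)] $\pi(1+mD)\le\eps$.
\end{enumerate}
\end{condition}

Part (a) is automatic for balanced weights. Part (c) says that the blocks are small and the graph is sparse. Part (b) is the substantive requirement. It places no restriction on adjacent pairs, or on pairs within $\cA\cup\{0\}$.

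One further number enters the bounds. Let $\Lambda\ge160\log p$ satisfy
\begin{equation}\label{eqLambda}
\max_{b\in\cB}\;w_b\,x_b^T(\Lambda I+\Omega)^{-1}x_b\le\frac{\pi}{160\log p}.
\end{equation}
In words, multiplying the ridge penalty by $\Lambda$ reduces all leverages by a logarithmic factor. Such a number always exists. If the weights are balanced and the adjustment leaves a fraction $\gamma$ of each variable, so that $r_b\ge\gamma\|x_b\|^2$, then $\Lambda=160\gamma^{-1}\log p$ suffices.

\subsection{The equivalence}

\begin{theorem}\label{thmMain}
There is an absolute constant $c_0\ge1$ with the following property. Suppose that Condition \ref{cond} holds, put $\omega=c_0\Lambda^7\eps$, and assume $\omega^2\le\eps$. Let $C$ be a uniformly random subset of $\cB$ of size $m$. With probability at least $1-p^{-6}$, either $C$ contains an adjacent pair or
\begin{equation}\label{eqMain}
|x_j^TQ_Cx_l-x_j^TRx_l|\le\omega\,(r_jr_l)^{1/2}
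\end{equation}
simultaneously for all $j,l\in\{0,\dots,p\}$ that are neither in $C$ nor adjacent to a member of $C$.
\end{theorem}

The chance that $C$ contains an adjacent pair is at most $\pi mD\le\eps$. Such blocks must be set aside, since the outcome could be proportional to the difference of two almost identical columns. When $\Lambda$ is a power of $\log p$, the assumption $\omega^2\le\eps$ asks only that $\eps$ be below a negative power of $\log p$. The sample size and the extreme eigenvalues of $X^TX$ do not appear.

\begin{corollary}\label{corWald}
Suppose that \eqref{eqMain} holds for all $j,l\in J\cup\{0\}$, where $J\subseteq[p]\setminus C$. Let $\kappa_J$ be the smallest eigenvalue of $(\rho_{jl})_{j,l\in J}$. If $\kappa_J\ge2|J|\omega$, then
\[
\max_{j\in J}|T_{j:J\cup C}-Z_{j:J}|\lesssim\frac{|J|\,\omega}{\kappa_J}\cdot\frac{r_0^{1/2}}{\sigma}.
\]
\end{corollary}

To see the scale, suppose that the adjusted correlations in (b) are $O\{(n^{-1}\log p)^{1/2}\}$. Then (b) holds with $\eps$ of order $m^{1/2}n^{-1}\log p$. If (a) and (c) hold with this value and $r_0\lesssim n\sigma^2$, the error in a single Wald statistic is $(m/n)^{1/2}$ times a power of $\Lambda$. The approximation can therefore resolve statistics at the level of noise. The order $m^{1/2}/n$ in \eqref{eqMain} cannot be improved. In the limit of a large pool of independent spherical columns, $x_j^TQ_Cx_j/\|x_j\|^2$ has a beta distribution, whose standard deviation has this order when $m\le n/2$.

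Unequal weights are needed. Suppose that the pool is a union of mutually orthogonal groups, and that group $g$ is a tight frame of $p_g$ unit vectors in $n_g>\pi p_g$ dimensions. The balanced $R$ acts on that group as multiplication by $1-\pi p_g/n_g$. A common ridge penalty cannot reproduce these values unless the ratios $p_g/n_g$ agree.

\subsection{A converse}

Some condition is unavoidable. If the pool consists of $m$ orthonormal vectors, each repeated many times, then $x_j^TQ_Cx_j$ is zero or one, with probabilities near $1-1/e$ and $1/e$ for large $m$. No deterministic matrix describes this design.

Rerandomisation would expose such behaviour, because $\sigma(x_j^TQ_Cx_j)^{-1/2}$ is the standard error reported for variable $j$. The next result shows that variation in these standard errors, or in the residual sum of squares $Y^TQ_CY$, is essentially the only obstruction.

\begin{theorem}\label{thmConverse}
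Scale $x_0,\dots,x_p$ to unit length. Suppose that there are $\gamma\ge1/p$, $\beta\le1/2$ and $h_0,\dots,h_p\in[\gamma,1]$ such that
\begin{equation}\label{eqStable}
\PP\bigl(|x_j^TQ_Cx_j/h_j-1|\le\beta\text{ for all }j\notin C\bigr)\ge1-p^{-6}
\end{equation}
for a uniformly random $C\subseteq\cB$ of size $m$, and also for one of size $m+1$. Put
\[
w_b=\frac{m+1}{(|\cB|-m)h_b},\qquad\Lambda=\frac{640\log p}{\gamma},\qquad\eps_0=\{\Lambda(\beta+1/m)\}^{1/2}+\pi .
\]
Then \eqref{eqLambda} holds. If $\eps_0$ is below an absolute constant, Condition \ref{cond} holds with the empty graph and $\eps\lesssim\eps_0$.
\end{theorem}

No assumption on correlations is made here. For the empty graph, Theorem \ref{thmMain} in turn gives \eqref{eqStable} with $h_j=r_j$. To cover size $m+1$ as well, one replaces $\eps$ by a constant multiple of $\eps+1/m$.

Suppose, then, that $\gamma$ is bounded away from zero and that $\pi$ and $1/m$ are small. Up to powers of $\log p$ and a square root in the error, three properties are equivalent: reproducible residual variances, Condition \ref{cond} with the empty graph, and the mixed-model approximation \eqref{eqMain}.

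\section{Consequences for Cox reduction}\label{secCox}

\subsection{First reduction}

Let $p=k^3$ and $m=k-2$. For $u\in[0,1]$, define the decreasing function
\[
\Psi(u)=3q^2-2q^3,\qquad q=(1-u)^{k-1}+(k-1)u(1-u)^{k-2}.
\]
This is the probability that at least two of three independent binomial variables with parameters $(k-1,u)$ are at most one.

\begin{proposition}\label{propFirst}
Assume the conditions of Theorem \ref{thmMain}, and that every $k$ columns are linearly independent. For a suitable absolute constant $c_1$, let $u_j^{\pm}$ be the proportion of $l\in[p]\setminus\{j\}$ for which
\[
|\rho_{l0}-\rho_{lj}\rho_{j0}|\ge|\rho_{j0}|\pm c_1\omega .
\]
Then, for every $j\in[p]$,
\[
\Psi(u_j^-)-\eta\le\PP(j\text{ survives the first round})\le\Psi(u_j^+)+\eta,\qquad\eta\lesssim\frac{1+D}{k}+\frac{|\cA|}{k^2}.
\]
\end{proposition}

Survival is thus governed by the rank of the adjusted correlation with the outcome. The term $\rho_{lj}\rho_{j0}$ appears because every competitor of $j$ is fitted alongside $j$. When $\eta\to0$, the condition $ku_j^-\to0$ is sufficient for survival with probability tending to one, and $ku_j^+\to0$ is necessary.

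In particular, if $|\rho_{j0}|>2\eps^{1/2}+c_1\omega$, then $u_j^-\le(|\cA|+2D)/(p-1)$, and $j$ survives with probability $1-O(\eta)$. Its marginal correlation with the outcome plays no part.

\subsection{Second reduction}

Conditionally on the first round, the survivors form a new fixed design, with its own pool and weights. Strongly related variables now meet often, and they can be placed in $\cA$. Given the set $J\subseteq\cA$ that falls in a row of the square, the rest of the row is a uniformly random subset of the pool.

If the survivors satisfy the conditions of Theorem \ref{thmMain}, Corollary \ref{corWald} shows that the row is a mixed-model regression with fixed effects $J$. In the setting of \cite{lb}, the corresponding approximation is the ordinary regression on $J$.

\subsection{Latent factors}

The next result verifies Condition \ref{cond} for designs with strong common factors. Let $F$ be the orthogonal projection onto a factor space of any dimension, and put $\tilde x_j=(I-F)x_j$.

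\begin{proposition}\label{propFactor}
Let the weights be balanced. Suppose that $\|x_j\|=1$ and $\|\tilde x_j\|^2\ge\gamma$ for $0\le j\le p$, and that, for some $0<\kappa\le\gamma^2/16$,
\[
\pi\sum_{b\in\cB}\tilde x_b\tilde x_b^T\preceq\kappa I,\qquad\pi\sum_{b\in\cB}Fx_bx_b^TF\succeq\kappa^{-1}F .
\]
Then $\|R-(I-F)\|\le8\kappa/\gamma$, one may take $\Lambda=320\gamma^{-1}\log p$, and
\[
\rho_{jl}=\frac{\tilde x_j^T\tilde x_l}{\|\tilde x_j\|\|\tilde x_l\|}+O(\kappa/\gamma^2).
\]
If the first term on the right is at most $\mu$ in absolute value whenever $l\in\cB_j$, then Condition \ref{cond} holds with $\eps\lesssim\mu+\kappa/\gamma^2+\pi(1+mD)$.
\end{proposition}

Suppose that $d$ factors of comparable strength account for a fixed share of the variance, and that $\|(I-F)X_\cB\|^2\lesssim|\cB|/n$. Then $\kappa$ is of order $d/m+m/n$. Up to logarithms, any block size with $d\ll m\ll n$ adjusts for the factors without estimating them or their number. By Proposition \ref{propFirst}, the first round then ranks variables by their association with the outcome after removal of the factors.

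\subsection{Problematic situations}

Suppose that the outcome has systematic part $X\theta$. Its contribution to $r_0^{1/2}\rho_{j0}$ is
\[
\theta_jr_j^{1/2}+\sum_{l\ne j}\rho_{jl}\,\theta_l\,r_l^{1/2}.
\]
Cancellation through correlation shared with the pool is removed, as in Section \ref{secExample}. Cancellation through correlation peculiar to a few signal variables remains.

If this leaves a signal variable with $ku_j^+$ large, Proposition \ref{propFirst} shows that it is lost in almost every arrangement. The confidence set then omits the true model, however the submodels are assessed. Agreement between rerandomisations gives no warning, because they all approximate the same mixed-model statistics.

\section{Further discussion}\label{secDiscussion}

\subsection{Rerandomisation}

Lewis and Battey \cite{lb} recommend repeating the arrangement and retaining variables that survive most of the time. For large $k$, the equation $\Psi(u)=1/2$ has solution $u\approx1.68/k$. Applied to the first round, unlimited repetition with a majority vote therefore retains, up to the tolerances in Proposition \ref{propFirst}, the variables with fewer than about $1.68p/k$ stronger competitors.

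This list can be computed directly from the weights of Proposition \ref{propExist}. For a given graph, all the quantities in Condition \ref{cond} are also computable, with no search over subsets.

\subsection{Other uses}

Theorem \ref{thmMain} depends on the vectors only through their Gram matrix. It therefore applies to any positive semidefinite matrix $A$ with positive diagonal that meets its conditions. With $W=\operatorname{diag}(w_b)$, it approximates the entries of the Schur complement $A-A_{\cdot C}A_{CC}^{+}A_{C\cdot}$ by those of $A(I+WA)^{-1}$. This describes the error of a uniformly sampled Nystr\"om approximation, and the covariance of a Gaussian vector given a random set of its coordinates.

\subsection{Limitations}

The powers of $\Lambda$ have not been optimised, and the bounds are not numerically informative for the blocks of 15 or fewer variables used in \cite{cb17}. Condition \ref{cond}(c) excludes designs in which a typical block contains a strongly related pair from the pool. The converse concerns reproducible residual variances, which is a different requirement from a reproducible list of survivors.

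\appendix
\section{Proofs}

\subsection{Two inequalities and a preliminary bound}

We use two published inequalities.

\emph{Matrix Chernoff inequality} \cite{tropp}. Let independent positive semidefinite $d\times d$ matrices have norms at most $L$, and let their sum have mean $I$. The smallest eigenvalue of the sum is at most $1/2$ with probability at most $d\exp\{-1/(8L)\}$.

\emph{Martingale Bernstein inequality} \cite[Lemma 2.1]{vdg}. Let $M$ be a square integrable martingale with $M_0=0$, jumps bounded by $a$ and predictable variation $\langle M\rangle$. Then
\begin{equation}\label{eqBern}
\PP(|M_t|\ge x\text{ and }\langle M\rangle_t\le v\text{ for some }t)\le2\exp\{-x^2/(2v+2ax)\}.
\end{equation}

\begin{lemma}\label{lemPrior}
Suppose that \eqref{eqLambda} holds. Let $C$ contain each member of $\cB$ independently with probability $\pi_0\ge\pi/2$. Then $Q_C\preceq2\Lambda R$ with probability at least $1-p^{-9}$.
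\end{lemma}

\begin{proof}
Put $A=I+(\Lambda\pi_0)^{-1}\sum_{b\in C}w_bx_bx_b^T$ and $\bar A=\EE A=I+\Omega/\Lambda$. Both are the identity off the span of $X_\cB$, which has dimension at most $p$.

By \eqref{eqLambda}, each random summand of $\bar A^{-1/2}A\bar A^{-1/2}$ has norm at most $1/(80\log p)$. The deterministic summand can be split into equal parts that obey the same bound. The matrix Chernoff inequality gives $A\succeq\bar A/2$, except with probability $p\cdot p^{-10}$.

Since $A$ is the identity on the range of $Q_C$, we have $Q_C\preceq A^{-1}$. Hence $Q_C\preceq2\bar A^{-1}\preceq2\Lambda R$.
\end{proof}

\subsection{Proof of Theorem \ref{thmMain}}

We add companions at random times while withdrawing the ridge adjustment continuously. Balance makes the two effects cancel on average. Following a resolvent along a path that removes its drift is the idea of the method of characteristics in random matrix theory \cite{vsw,mm}. Here the path ends at an exact projection, and the fluctuations are controlled through fourth moments of the adjusted correlations.

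The assumptions imply $\eps\le\omega\le\eps^{1/2}\le\Lambda^{-7}$ and $\Lambda>100$. The estimates below use $\omega$ only through these relations, so their constants do not depend on $c_0$.

\medskip\noindent\emph{Step 1: the interpolation.}
Define unit vectors $a_j=R^{1/2}x_j/r_j^{1/2}$, so that $\rho_{jl}=a_j^Ta_l$. With $\pi_b=w_br_b$,
\[
N:=\sum_{b\in\cB}\pi_ba_ba_b^T=I-R\prec I .
\]
Give each $b\in\cB$ an independent exponential arrival time of rate $\nu=-\log(1-\pi)$. Let $C_t$ be the set that has arrived by time $t\in[0,1]$. Since $\pi\le\nu\le\pi(1+\pi)$, Condition \ref{cond} gives $|\pi_b/\nu-1|\le2\eps$. Put
\[
G_t=\lim_{L\to\infty}\Bigl(I-tN+L\sum_{b\in C_t}a_ba_b^T\Bigr)^{-1},\qquad\Gamma_{jl}(t)=a_j^TG_ta_l .
\]
Then $G_0=I$ and $G_1=R^{-1/2}Q_{C_1}R^{-1/2}$. Consequently
\[
\Gamma_{jl}(0)=\rho_{jl},\qquad\Gamma_{jl}(1)=x_j^TQ_{C_1}x_l/(r_jr_l)^{1/2}.
\]
Also $G_ta_b=0$ for $b\in C_t$. Differentiation of the inverse and the Sherman--Morrison formula give
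\begin{equation}\label{eqDyn}
\frac{d\Gamma_{jl}}{dt}=\sum_{b\in\cB}\pi_b\Gamma_{jb}\Gamma_{bl}\ \text{ between arrivals},\qquad
\Gamma_{jl}\mapsto\Gamma_{jl}-\frac{\Gamma_{jb}\Gamma_{bl}}{\Gamma_{bb}}\ \text{ when }b\text{ arrives},
\end{equation}
the latter provided $\Gamma_{bb}>0$.

Always $\|G_t\|\le1/(1-t)$. For $t\ge1/2$, we have $G_t\preceq R^{-1/2}Q_{C_{1/2}}R^{-1/2}$, because $I-tN\succeq R$ and $C_t\supseteq C_{1/2}$. The set $C_{1/2}$ has inclusion probability $1-(1-\pi)^{1/2}\ge\pi/2$. By Lemma \ref{lemPrior}, except with probability $p^{-9}$,
\begin{equation}\label{eqPrior}
\|G_t\|\le\lambda(t):=\min\{(1-t)^{-1},2\Lambda\}\quad(0\le t\le1).
\end{equation}
Note that $\int_0^1\lambda(t)\,dt=\log(2e\Lambda)$.

\medskip\noindent\emph{Step 2: stopping.}
Call an index \emph{free} at time $t$ if it is neither in $C_t$ nor adjacent to a member of $C_t$. Let $B_j=B_j(t)$ be the set of free members of $\cB_j$, and let
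\[
\Delta(t)=\max\{|\Gamma_{jl}(t)-\rho_{jl}|:\ j,l\text{ free}\}.
\]
Stop at the first time $\tau$ at which one of the following occurs:
\begin{enumerate}
\item[(i)] an index that is not free arrives, or $|C_t|>m$;
\item[(ii)] $\|G_t\|>2\Lambda$;
\item[(iii)] $\Delta(t)>\omega$.
\end{enumerate}
Before $\tau$, every free $j$ satisfies
\begin{equation}\label{eqEntries}
0.99\le\Gamma_{jj}\le1.01,\qquad|\Gamma_{jb}|\le2\eps^{1/2}\quad(b\in B_j).
\end{equation}
Since $\nu\sum_{b\in\cB}a_ba_b^T\preceq1.01I$ and $G^2\preceq\lambda G$, for every vector $v$ and every free $j$,
\begin{equation}\label{eqWard}
\nu\sum_{b\in\cB}(v^TGa_b)^2\le1.01\lambda^2\|v\|^2,\qquad\nu\sum_{b\in\cB}\Gamma_{jb}^2\le1.03\lambda .
\end{equation}
At most $1+D+mD$ members of $\cB$ lie outside $B_j\cup C_t$. By Condition \ref{cond}(c),
\begin{equation}\label{eqMass}
\sum_{b\in\cB\setminus(B_j\cup C_t)}\pi_b\lesssim\eps .
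\end{equation}
Finally, for free $b\in\cB$,
\begin{equation}\label{eqMismatch}
|\pi_b-\nu/\Gamma_{bb}|\le\nu(2\eps+1.02\Delta).
\end{equation}

Each process below is stopped at $\tau$, and also when one of its indices ceases to be free. Jump sizes are evaluated just before the arrival. The resulting bounds hold up to and including time $\min(\tau,1)$, unless (i) occurs at that instant.

\medskip\noindent\emph{Step 3: fourth moments.}
For vectors indexed by $\cB$, write $\langle y,h\rangle=\nu\sum_l y_lh_l$ and $|y|_q=(\nu\sum_l|y_l|^q)^{1/q}$. For free $j$, let $y_l=\Gamma_{jl}1_{\{l\in B_j\}}$, and put
\[
f_j=|y|_4^2,\qquad\phi=\max_{j\text{ free}}f_j .
\]
Condition \ref{cond}(b) gives $\phi(0)\lesssim\eps$. Before $\tau$, the bounds \eqref{eqEntries} and \eqref{eqWard} give the crude estimate $\phi^2\lesssim\Lambda\eps$. We now improve it.

Fix a free $j$ and put $g_l=y_l^3/f_j$, with $g=0$ if $y=0$. The function $|\cdot|_4^2$ has gradient $2g$ at $y$. By the Cauchy--Schwarz inequality, its second derivative in direction $h$ is at most $6|h|_4^2$ away from the origin. Hence
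\begin{equation}\label{eqSmooth}
|y+h|_4^2\le f_j+2\langle g,h\rangle+3|h|_4^2 .
\end{equation}
Moreover $|g|_2\le\max_l|y_l|\le2\eps^{1/2}$.

Define $z_b=\nu\sum_lg_l\Gamma_{bl}=v^TGa_b$, where $v=\nu\sum_lg_la_l$ has norm at most $1.01|g|_2$. Then \eqref{eqWard} gives
\begin{equation}\label{eqZ}
\max_{b\in\cB}|z_b|\lesssim\Lambda\eps^{1/2},\qquad|z|_2\lesssim\Lambda\eps^{1/2}.
\end{equation}
For $b\in B_j$, let $z_b'$ be the part of the sum defining $z_b$ that comes from $l\in B_j\setminus B_b$. Put $z'_b=0$ otherwise. These $l$ are equal or adjacent to $b$. So each sum has at most $D+1$ terms, and each $l$ occurs in at most $D+1$ sums. Both indices are free, so $|\Gamma_{bl}|\le1.01$. Since $\nu(D+1)\lesssim\eps$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eqZprime}
\max_b|z_b'|\lesssim\eps,\qquad|z'|_2\lesssim\eps^{3/2}.
\end{equation}

By \eqref{eqDyn}, between arrivals $df_j/dt=2\sum_{b\in\cB}\pi_b\Gamma_{jb}z_b$. An arrival outside $B_j$ either triggers (i) or ends the freedom of $j$. When $b\in B_j$ arrives, $y$ changes by the vector $h$ with $h_l=-\Gamma_{jb}\Gamma_{bl}/\Gamma_{bb}$ on $B_j\cap B_b$ and $h_l=0$ elsewhere. Some coordinates are then set to zero, which cannot increase the norm. By \eqref{eqSmooth}, the jump of $f_j$ is at most
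\[
\zeta_b=-\frac{2\Gamma_{jb}(z_b-z_b')}{\Gamma_{bb}}+\frac{3\Gamma_{jb}^2f_b}{\Gamma_{bb}^2}.
\]
Let $M_j$ be the sum of $\zeta_b$ over these arrivals, minus its compensator $\int\nu\sum_{b\in B_j}\zeta_b\,dt$. Then $f_j(t)\le f_j(0)+M_j(t)+\int_0^td_j$, where
\begin{align*}
d_j={}&2\sum_{b\in B_j}\Bigl(\pi_b-\frac{\nu}{\Gamma_{bb}}\Bigr)\Gamma_{jb}z_b
+2\sum_{b\in\cB\setminus(B_j\cup C_t)}\pi_b\Gamma_{jb}z_b\\
&+2\nu\sum_{b\in B_j}\frac{\Gamma_{jb}z_b'}{\Gamma_{bb}}
+3\nu\sum_{b\in B_j}\frac{\Gamma_{jb}^2f_b}{\Gamma_{bb}^2}.
\end{align*}
The four terms are bounded as follows.
\begin{itemize}
\item The first is $O(\omega\Lambda^{3/2}\eps^{1/2})=O(\Lambda^{3/2}\eps)$, by \eqref{eqMismatch}, \eqref{eqWard} and \eqref{eqZ}.
\item The second is $O(\Lambda^2\eps^{3/2})$, by \eqref{eqMass}, \eqref{eqZ} and $|\Gamma_{jb}|\le2\Lambda$.
\item The third is $O(\Lambda^{1/2}\eps^{3/2})$, by \eqref{eqWard} and \eqref{eqZprime}.
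\item The fourth is at most $3.2\lambda\phi$, by \eqref{eqEntries} and \eqref{eqWard}.
\end{itemize}

The same inequalities and the crude estimate of $\phi$ give
\[
|\zeta_b|\lesssim\Lambda\eps,\qquad
\nu\sum_{b\in B_j}\zeta_b^2\lesssim\eps\,|z-z'|_2^2+\eps\Lambda\phi^2\lesssim\Lambda^2\eps^2 .
\]
Since $\Lambda\ge\log p$, inequality \eqref{eqBern} shows that $\sup_t|M_j(t)|\lesssim\Lambda^2\eps$ for all $j$, except with probability $p^{-10}$. On that event,
\[
\phi(t)\le O(\Lambda^2\eps)+3.2\int_0^t\lambda\phi .
\]
Gronwall's inequality yields
\begin{equation}\label{eqPhi}
\phi(t)\lesssim\Lambda^2\eps\,(2e\Lambda)^{3.2}\lesssim\Lambda^{5.2}\eps .
\end{equation}

\medskip\noindent\emph{Step 4: the entries.}
While $j$ and $l$ remain free and (i) has not occurred, all arrivals come from $B_j\cap B_l$. Compensating the jumps in \eqref{eqDyn} gives $\Gamma_{jl}(t)-\rho_{jl}=M_{jl}(t)+\int_0^td_{jl}$, where $M_{jl}$ is a martingale and
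\[
d_{jl}=\sum_{b\in B_j\cap B_l}\Bigl(\pi_b-\frac{\nu}{\Gamma_{bb}}\Bigr)\Gamma_{jb}\Gamma_{bl}+\sum_{b\in\cB\setminus\{(B_j\cap B_l)\cup C_t\}}\pi_b\Gamma_{jb}\Gamma_{bl}.
\]
By \eqref{eqWard}, \eqref{eqMass} and \eqref{eqMismatch}, we have $|d_{jl}|\le1.1\lambda\Delta+O(\Lambda^2\eps)$.

The jumps of $M_{jl}$ are $O(\eps)$. Its predictable variation grows at rate
\[
\nu\sum_{b\in B_j\cap B_l}\Gamma_{jb}^2\Gamma_{bl}^2/\Gamma_{bb}^2\lesssim f_jf_l\le\phi^2 .
\]
Apply \eqref{eqBern} with $v$ a constant multiple of $\Lambda^{10.4}\eps^2$, and use \eqref{eqPhi}. Outside a further event of probability $p^{-10}$, all these martingales are $O(\Lambda^{5.7}\eps)$. A second use of Gronwall's inequality gives
\[
\Delta(t)\lesssim\Lambda^{5.7}\eps\,(2e\Lambda)^{1.1}\lesssim\Lambda^7\eps .
\]
Choose $c_0$ so that this bound is at most $\omega/2$.

\medskip\noindent\emph{Step 5: conclusion.}
The excluded events have total probability at most $2p^{-9}$. Suppose that none occurs, that $|C_1|=m$, and that $C_1$ contains no adjacent pair. Then (i) never occurs, and (ii) is ruled out by \eqref{eqPrior}. Stopping through (iii) would give $\Delta(\tau)\ge\omega$ by right continuity, which contradicts Step 4. Hence $\Delta(1)\le\omega$, which is \eqref{eqMain}.

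Given $|C_1|=m$, the set $C_1$ is uniform. Since $m$ is a mode of the binomial distribution of $|C_1|$, this event has probability at least $1/(p+1)$. The conditional probability of failure is therefore at most $2(p+1)p^{-9}\le p^{-6}$. \qed

\subsection{Proof of Corollary \ref{corWald}}

Write $\Gamma_{jl}=x_j^TQ_Cx_l/(r_jr_l)^{1/2}$. Regression on $J\cup C$ gives the same coefficients for $J$ as regression on $Q_CX_J$. Therefore
\[
\frac{\sigma T_{j:J\cup C}}{r_0^{1/2}}=\frac{e_j^T\Gamma_{JJ}^{-1}\Gamma_{J0}}{(e_j^T\Gamma_{JJ}^{-1}e_j)^{1/2}},
\]
and $\sigma Z_{j:J}/r_0^{1/2}$ is the same expression with $\rho$ in place of $\Gamma$.

Put $\delta=|J|\omega/\kappa_J\le1/2$. Then $\Gamma_{JJ}=\rho_{JJ}^{1/2}(I+E)\rho_{JJ}^{1/2}$ with $\|E\|\le\delta$. Let $u$ be the unit vector along $\rho_{JJ}^{-1/2}e_j$, and let $v=\rho_{JJ}^{-1/2}\rho_{J0}$ and $v'=\rho_{JJ}^{-1/2}\Gamma_{J0}$. Since $\rho$ is a correlation matrix, $\|v\|\le1$. Also $\|v'-v\|\le\delta$. The displayed ratio equals
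\[
\frac{u^T(I+E)^{-1}v'}{\{u^T(I+E)^{-1}u\}^{1/2}}=u^Tv+O(\delta),
\]
and $u^Tv=\sigma Z_{j:J}/r_0^{1/2}$. \qed

\subsection{Proof of Theorem \ref{thmConverse}}

We have $w_b\le4\pi/\gamma$, which gives \eqref{eqLambda} and $\|R^{-1}\|\lesssim p^2$. Let $C$ be uniform of size $m$, let $i$ be uniform in $\cB\setminus C$, and put $K=C\cup\{i\}$. Write $s_j(C)=x_j^TQ_Cx_j$ and $H=\EE Q_C$. We first compare $H$ with $R$, using the leave-one-out identity employed for sketches in \cite{dllm}.

Let $\mathcal G$ be the event that $|s_b(K\setminus\{b\})/h_b-1|\le\beta$ for all $b\in K$. Its complement has probability at most $(m+1)p^{-6}\le p^{-5}$. On $\mathcal G$ the columns of $X_K$ are independent, and their dual basis gives
\[
I-Q_K=\sum_{b\in K}\frac{Q_{K\setminus\{b\}}x_bx_b^T}{s_b(K\setminus\{b\})}.
\]
By the choice of weights, $H\Omega=(m+1)\EE(Q_Cx_ix_i^T/h_i)$. Write
\[
HR^{-1}-I=\EE(Q_C-Q_K)+H\Omega-\EE(I-Q_K).
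\]
With $s=s_i(C)$, it follows that
\begin{equation}\label{eqIdentity}
HR^{-1}-I=\EE\Bigl[1_{\mathcal G}\frac{Q_Cx_ix_i^TQ_C}{s}\Bigr]+(m+1)\EE\Bigl[1_{\mathcal G}\Bigl(\frac1{h_i}-\frac1s\Bigr)Q_Cx_ix_i^T\Bigr]+E,
\end{equation}
where $\|E\|\lesssim(m+1)\gamma^{-1}p^{-5}\le p^{-3}$.

Apply Lemma \ref{lemPrior} with $\pi_0=\pi$ and condition on the size. This shows that $Q_C\preceq2\Lambda R$, except with probability $(p+1)p^{-9}$. That inequality implies $Q_CR^{-1}Q_C\preceq2\Lambda Q_C$. Hence
\[
(m+1)\EE\frac{(x_j^TQ_Cx_i)^2}{h_i}=\EE(x_j^TQ_C\Omega Q_Cx_j)\le2\Lambda\,\EE s_j(C)+O(p^{-6})\lesssim\Lambda h_j .
\]
Since $i$ is uniform on $\cB$,
\[
(m+1)\EE\frac{(x_i^TRx_l)^2}{h_i}\le x_l^TR\Omega Rx_l\le r_l .
\]
Also $\|Rx_l\|^2\le r_l$. On $\mathcal G$ we have $s\ge h_i/2$ and $|1/h_i-1/s|\le2\beta/h_i$. Multiply \eqref{eqIdentity} by $x_j^T$ on the left and $Rx_l$ on the right. The Cauchy--Schwarz inequality gives
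\begin{equation}\label{eqHR}
|x_j^T(H-R)x_l|\lesssim\Lambda^{1/2}(m^{-1/2}+\beta)(h_jr_l)^{1/2}\lesssim\eps_0(h_jr_l)^{1/2}.
\end{equation}

By \eqref{eqStable} and $\PP(j\in C)\le\pi$, we have $x_j^THx_j=h_j\{1+O(\eps_0)\}$. Taking $l=j$ in \eqref{eqHR} gives $r_j=h_j\{1+O(\eps_0)\}$ when $\eps_0$ is small. Part (a) of Condition \ref{cond} follows, because $w_br_b/\pi=(1+1/m)(1-\pi)^{-1}r_b/h_b$.

Now let $b\in\cB$ and $j\ne b$. The quantity $x_j^TQ_Cx_b$ vanishes if $C$ contains $j$ or $b$. Otherwise
\[
(x_j^TQ_Cx_b)^2=s_b(C)\{s_j(C)-s_j(C\cup\{b\})\}.
\]
This is at most $3\beta h_jh_b$ if the event in \eqref{eqStable} holds for both $C$ and $C\cup\{b\}$. Given $b\notin C$, the latter set is uniform among sets of size $m+1$ containing $b$. The exceptional probability is therefore at most $2p^{-5}$.

It follows that $|x_j^THx_b|\lesssim\eps_0(h_jh_b)^{1/2}$, and \eqref{eqHR} gives $|\rho_{jb}|\lesssim\eps_0$. For any weights, $\sum_bw_br_b\rho_{jb}^2=x_j^TR\Omega Rx_j/r_j\le1$. Thus $\pi\sum_{b\ne j}\rho_{jb}^4\lesssim\eps_0^2$, which proves (b). Part (c) holds because $D=0$ and $\pi\le\eps_0$. \qed

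\subsection{Proof of Proposition \ref{propExist}}

This is the convexity argument used for radial isotropic position \cite{barthe}. Put $w_b=\exp(t_b)$ and $\psi(t)=\log\det(I+\Omega)-\pi\sum_bt_b$. Then $\partial\psi/\partial t_b=w_br_b-\pi$. By the Cauchy--Binet formula,
\[
\psi(t)=\log\sum_{S\subseteq\cB}\det(X_S^TX_S)\exp\{t^T(1_S-\pi1_\cB)\}.
\]
The coefficient of every $S$ with $|S|\le m+1$ is positive. The vector $\pi1_\cB$ is interior to the convex hull of the indicators of these sets. So $\psi$ is strictly convex and tends to infinity with $\|t\|$, and it has exactly one stationary point.

The map $w\mapsto(\pi/r_b)_{b\in\cB}$ is continuous and preserves the coordinatewise order. Its iterates from zero increase and stay below the balanced weights. They therefore converge to a fixed point, which is the balanced solution. \qed

\subsection{Proof of Proposition \ref{propFirst}}

Each block containing $j$ has the form $K=\{j\}\cup L$, where $L$ is a uniformly random subset of $[p]\setminus\{j\}$ of size $k-1$. Except with probability $O(k|\cA|/p+k^2D/p)$, each of the three sets $L$ lies in $\cB$, contains no adjacent pair, and contains no neighbour of $0$ or $j$.

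Fix a position in one of these blocks and let $l\in L$ occupy it. Given $l$ and $L\subseteq\cB$, the set $C=L\setminus\{l\}$ is uniform among the $m$-subsets of $\cB\setminus\{j,l\}$. A uniform $m$-subset of $\cB$ avoids $j$ and $l$ with probability at least $1-2\pi\ge1/2$. So the exceptional event of Theorem \ref{thmMain} has conditional probability at most $2p^{-6}$.

Take a union bound over the $3(k-1)$ positions, and apply Corollary \ref{corWald} with $J=\{j,l\}$. Since $\rho_{lj}^2\le\eps$ and $\rho_{l0}^2\le\eps$, we obtain
\[
\frac{\sigma T_{j:K}}{r_0^{1/2}}=\rho_{j0}+O(\omega),\qquad\frac{\sigma T_{l:K}}{r_0^{1/2}}=\rho_{l0}-\rho_{lj}\rho_{j0}+O(\omega).
\]
Choose $c_1$ larger than the sum of the two implied constants. Every $l\in L$ counted by $u_j^+$ then outranks $j$, and every $l\in L$ not counted by $u_j^-$ is outranked by $j$.

Variable $j$ is in the top two of a block when at most one companion outranks it. Replacing the $3(k-1)$ companions by independent uniform draws changes probabilities by $O(k^2/p)=O(1/k)$. The counts in the three blocks are then independent and binomial, which gives both bounds. \qed

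\subsection{Proof of Proposition \ref{propFactor}}

Use orthonormal coordinates for the factor space and its complement. Let $U$ and $V$ be the corresponding row blocks of the matrix with columns $w_b^{1/2}x_b$. For a vector $x$ with components $(f,h)$, block inversion gives
\begin{equation}\label{eqBlock}
x^TRx=h^T(I+VV^T)^{-1}h+(f-Uv)^TS^{-1}(f-Uv),
\end{equation}
where $v=V^T(I+VV^T)^{-1}h$ and $S=I+U(I+V^TV)^{-1}U^T$.

Let $w^*=\max_bw_b$. Then $\|V\|^2\le w^*\kappa/\pi$, so \eqref{eqBlock} gives $r_b\ge\gamma/(1+w^*\kappa/\pi)$. Balance now yields $w^*\le(\pi+w^*\kappa)/\gamma$, and hence $w^*\le2\pi/\gamma$. This proves the claim about $\Lambda$, and shows that $\|V\|^2\le2\kappa/\gamma\le1$.

Since $r_b\le1$, we have $w_b\ge\pi$. Thus $UU^T\succeq\kappa^{-1}I$. Also $S\succeq UU^T/2$ and $\|v\|\le\|V\|\|h\|$. The second term of \eqref{eqBlock} therefore lies between zero and $4\kappa\|f\|^2+4\|V\|^2\|h\|^2$. The first lies between $(1-\|V\|^2)\|h\|^2$ and $\|h\|^2$. Hence $\|R-(I-F)\|\le8\kappa/\gamma\le\gamma/2$.

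Dividing by $(r_jr_l)^{1/2}\ge\gamma/2$ gives the formula for $\rho_{jl}$. Balance implies $\pi\sum_b\rho_{jb}^2\le1$. So Condition \ref{cond}(b) holds for any $\eps\ge\max_j\max_{b\in\cB_j}|\rho_{jb}|$, and the last claim follows. \qed

\end{document}
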